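\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\finv}{f^{-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Half-Turns and Global Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Balreira's theorem that a local diffeomorphism
$f:M\to\Rn$ is bijective exactly when all affine hyperplanes have non-empty
acyclic pre-images. Acyclicity is shown to pass from hyperplanes to affine
subspaces of lower dimension, and finally to points. The tools are the
Mayer--Vietoris sequence and the local flow of one vector field. The original
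assumption $H_{n-1}(M)=0$ is not needed, and the argument applies to each
fiber separately.
\end{abstract}

\section{Introduction}

This paper deals with the passage from local to global invertibility for maps
into Euclidean space. The standard criterion is the Hadamard--Plastock theorem
\cite{Plastock}, by which a local diffeomorphism $f$ of a Banach space is
bijective as soon as $\|Df(x)^{-1}\|$ is bounded. In finite dimensions, Nollet
and Xavier \cite{NX} showed that it is enough to have a complete Riemannian
metric $g$ on $\Rn$ for which each height function $f_v=\langle f,v\rangle$,
$v\in S^{n-1}$, satisfies
\begin{equation}\label{eq:NX}
\inf_{x\in\Rn}|\nabla^g f_v(x)|_g>0.
\end{equation}
This inequality forces the level sets of $f_v$ to be \emph{acyclic}, that is,
to have the homology of a point. Balreira \cite{Balreira} discovered that this
consequence alone decides invertibility.

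\begin{thm}\label{thm:main}
Let $M$ be a smooth manifold. A local diffeomorphism $f:M\to\Rn$ is bijective
if and only if $\finv(H)$ is non-empty and acyclic for every affine hyperplane
$H\subset\Rn$.
\end{thm}

In \cite{Balreira} the manifold $M$ is connected, and $H_{n-1}(M)=0$ is part
of the criterion. Injectivity and surjectivity are proved there by two separate
constructions of cycles, built skeleton by skeleton over repeatedly subdivided
spheres, followed by computations of intersection and linking numbers.

Our proof rests on one observation. A subspace $A$ of codimension two cuts each
hyperplane containing it into two halves. By the Mayer--Vietoris sequence, a
reduced homology class of $\finv(A)$ is uniquely a sum of two classes, one
dying over each half. The summands do not change as the hyperplane turns about
$A$, yet a half-turn exchanges the halves. Hence both summands are zero.
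Repeating this step, we find that the pre-image of a point is acyclic. Being
discrete, it is a single point. Theorem~\ref{thm:main} needs only this
argument (Lemma~\ref{lem:descent}) and the three-line proof of
Theorem~\ref{thm:point}.

From \cite{Balreira} we keep the idea that a compact chain can be moved over to
nearby hyperplanes, but we use none of the results of that paper. Recovering a
set from the homology of its sections is an older theme. It goes back to
Aumann's characterization of compact convex sets \cite{Aumann}, and was
developed by Kosi\'nski \cite{Kosinski} and by Montejano and Shchepin
\cite{MS}, among others. For maps, Xavier \cite{Xavier} detects one-point fibers
from the conformal type of the pre-images of planes, and Kalaj and Zhong
\cite[Appendix~A]{KZ} compute the fibers of certain proper maps from the
cohomology of the pre-images of half-spaces.

\section{Preliminaries}

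Manifolds are smooth, Hausdorff and second countable, and need not be connected.
They have no boundary unless we say so. Homology is singular, with coefficients
in a fixed non-zero abelian group $G$, for instance $\Z$ or $\Z_2$.

Reduced homology $\rH_k$ is the homology of the augmented chain complex, which
has $G$ in degree $-1$. Every continuous map induces the identity on this copy
of $G$. Thus $\rH_{-1}(X)$ is $G$ if $X$ is empty and is zero otherwise, and
\begin{align*}
X\text{ is empty or acyclic}&\iff \rH_k(X)=0\text{ for all }k\ge0,\\
X\text{ is non-empty and acyclic}&\iff \rH_k(X)=0\text{ for all }k\ge-1.
\end{align*}

We recall two textbook facts. First, suppose that a manifold $B$ is the union
of two closed subsets $B_+$ and $B_-$, each a codimension zero submanifold with
boundary, and that $N=B_+\cap B_-$ is the boundary of both. Then the
Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
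\rH_{k+1}(B)\longrightarrow\rH_k(N)\longrightarrow
\rH_k(B_+)\oplus\rH_k(B_-)\longrightarrow\rH_k(B)
\end{equation}
is exact for $k\ge-1$, with the middle arrow induced by the two inclusions.
This is the usual sequence \cite[Section~2.2]{Hatcher} for the open cover
obtained by adding to each piece an open collar of $N$ in the other
\cite[Theorem~9.25]{Lee}. With augmented complexes it is valid even if some of
the sets are empty.

Second, the flow of a smooth vector field on $M$ is defined on an open
neighborhood of $\{0\}\times M$ in $\R\times M$ \cite[Theorem~9.12]{Lee}. For
each compact $S\subset M$ it is therefore defined on $(-\eps,\eps)\times S$ for
some $\eps>0$.

\section{Injectivity}

For injectivity, pre-images may be empty and only some hyperplanes matter. A
hyperplane is \emph{parallel} to a line $\ell$ if it contains a translate of
$\ell$. The next result is the injectivity theorem of
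\cite[Section~3]{Balreira}, with the assumptions on $M$ removed.

\begin{thm}\label{thm:inj}
Let $f:M\to\Rn$ be a local diffeomorphism, $n\ge2$, and let $\ell\subset\Rn$ be
a line. If $\finv(H)$ is empty or acyclic for each affine hyperplane $H$
parallel to $\ell$, then $f$ is injective.
\end{thm}

We deduce it from the following lemma. The case $m=0$ is used here, and the
case $m=-1$ in Section~\ref{sec:sur}.

\begin{lemma}\label{lem:descent}
Let $f:M\to\Rn$ be a local diffeomorphism, let $A\subset\Rn$ be an affine
subspace of codimension $d$ with $1\le d\le n$, and let $m\in\{-1,0\}$. Suppose
that $\rH_k(\finv(H))=0$ for all $k\ge m$ and all affine hyperplanes
$H\supset A$. Then $\rH_k(\finv(A))=0$ for all $k\ge m$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:inj}}

Suppose that $f(q_0)=f(q_1)$ with $q_0\ne q_1$, and let $A$ be the translate of
$\ell$ through this point. Every hyperplane containing $A$ is parallel to
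$\ell$, so the one-dimensional manifold $\finv(A)$ is connected by
Lemma~\ref{lem:descent}. Join $q_0$ to $q_1$ in it by a smooth arc with nowhere
vanishing velocity. The image of this arc is a closed path in the line $A$ with
nowhere vanishing velocity, contrary to Rolle's theorem. \qed

\subsection{The Half-Turn Argument}

We prove Lemma~\ref{lem:descent} by induction on $d$. For $d=1$ the conclusion
is the hypothesis, so let $d\ge2$. Choose affine coordinates
$(\zeta,x,y)\in\C\times\R^{d-2}\times\R^{n-d}$ on $\Rn$ in which
$A=\{\zeta=0,\ x=0\}$. For $\theta\in\R$, put
\[
P_\theta=\{(re^{i\theta},0,y): r\ge0,\ y\in\R^{n-d}\},\qquad
N_\theta=\finv(P_\theta),\qquad N=\finv(A).
\]
Since $f$ is a local diffeomorphism, $N_\theta$ is a submanifold with boundary
$N$, and it is closed in $M$. Fix $k\ge m$, and let
\[
K_\theta=\ker\bigl(\rH_k(N)\to\rH_k(N_\theta)\bigr).
\]

\medskip
\noindent\underline{Step 1:} \emph{For every $\theta$ we have
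$\rH_k(N)=K_\theta\oplus K_{\theta+\pi}$.}

The set $P_\theta\cup P_{\theta+\pi}$ is an affine subspace of codimension
$d-1$, and every hyperplane containing it contains $A$. By induction, its
pre-image $B=N_\theta\cup N_{\theta+\pi}$ satisfies $\rH_k(B)=\rH_{k+1}(B)=0$.
As $N_\theta\cap N_{\theta+\pi}=N$, the sequence \eqref{eq:MV} gives an
isomorphism
\[
\rH_k(N)\longrightarrow\rH_k(N_\theta)\oplus\rH_k(N_{\theta+\pi}).
\]
The inverse images of the two summands are $K_{\theta+\pi}$ and $K_\theta$.

\medskip
\noindent\underline{Step 2:} \emph{If $c\in K_\theta$, then $c\in K_{\theta+t}$
for all sufficiently small $|t|$.}

The rotations $R_t(\zeta,x,y)=(e^{it}\zeta,x,y)$ form the flow of the vector
field $Y=(i\zeta,0,0)$, which vanishes on $A$. Let $\varphi_t$ be the local
flow of the lifted field $X(q)=Df(q)^{-1}Y(f(q))$ on $M$. Then $\varphi_t$
fixes each point of $N$, and $f\circ\varphi_t=R_t\circ f$ wherever $\varphi_t$
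is defined.

Represent $c$ by a cycle $z$ in $N$, and write $z=\p w$ with $w$ a chain in
$N_\theta$. The simplices of $w$ lie in a compact set $S\subset N_\theta$. For
small $|t|$ the map $\varphi_t$ is defined on $S$, and it sends $S$ into
$N_{\theta+t}$ because $R_t(P_\theta)=P_{\theta+t}$. So $(\varphi_t)_\#w$ is a
chain in $N_{\theta+t}$ with boundary $(\varphi_t)_\#z=z$.

\medskip
\noindent\underline{Step 3:} \emph{Every class $c\in\rH_k(N)$ is zero.}

By Step 1 there is, for each $\theta$, a unique decomposition
\[
c=a(\theta)+b(\theta),\qquad a(\theta)\in K_\theta,\quad
b(\theta)\in K_{\theta+\pi}.
\]
By Step 2, $a(\theta)\in K_{\theta+t}$ and $b(\theta)\in K_{\theta+t+\pi}$ for
small $|t|$. Uniqueness then shows that $a$ and $b$ are locally constant on
$\R$, hence constant. Comparing their values at $0$ and $\pi$, and using
$K_{2\pi}=K_0$, we see that both lie in $K_0\cap K_\pi=0$. Thus $c=0$, and
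Lemma~\ref{lem:descent} is proved. \qed

\section{Surjectivity}\label{sec:sur}

Once empty pre-images are excluded, the lemma can be applied to a point. It
then gives existence and uniqueness together.

\begin{thm}\label{thm:point}
Let $f:M\to\Rn$ be a local diffeomorphism and let $p\in\Rn$. If $\finv(H)$ is
non-empty and acyclic for each affine hyperplane $H$ through $p$, then
$\finv(p)$ consists of exactly one point.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:descent} with $A=\{p\}$ and $m=-1$. It shows that
$\finv(p)$ is non-empty and path connected. This set is also discrete, since
$f$ is a local diffeomorphism, so it is a single point.
\end{proof}

In particular, $f$ is surjective if the hypothesis holds at every $p$, which is
the surjectivity theorem of \cite[Section~4]{Balreira}.

\section{Final Remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all hyperplanes have non-empty acyclic pre-images, then
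Theorem~\ref{thm:point} applies at every point and $f$ is bijective.
Conversely, a bijective local diffeomorphism is a diffeomorphism, so each
$\finv(H)$ is diffeomorphic to $\R^{n-1}$.
\end{proof}

When these equivalent conditions hold, $M$ is diffeomorphic to $\Rn$. It is
then connected, and $H_{n-1}(M)=0$ for $n\ge2$. This recovers the formulation
in \cite{Balreira}, together with the characterization of $\Rn$ given there.

Hyperplanes may be replaced by subspaces of any positive dimension less than
$n$.

\begin{corollary}\label{cor:planes}
Let $f:M\to\Rn$ be a local diffeomorphism, $p\in\Rn$ and $1\le j\le n-1$. If
each $j$-dimensional affine subspace through $p$ has non-empty acyclic
pre-image, then $\finv(p)$ consists of exactly one point.
\end{corollary}

\begin{proof}
Choose an affine subspace $E$ of dimension $j+1$ through $p$, and apply
Theorem~\ref{thm:point} to the local diffeomorphism $f:\finv(E)\to E$.
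\end{proof}

The first assertion of \cite[Theorem~1.1]{Xavier} reaches the same conclusion
for $M=\Rn$, $n\ge3$ and $j=2$, assuming that the pre-images of the planes
through $p$ are conformal to $\R^2$. By Corollary~\ref{cor:planes}, it is enough
that they be homeomorphic to $\R^2$. Connectedness alone does not suffice in the
corollary, as \cite[Example~4]{Xavier} shows.

We close with the analytic criteria of \cite[Section~5]{Balreira}, in which the
metric may depend on the direction.

\begin{corollary}
Let $f:\Rn\to\Rn$ be a local diffeomorphism, $n\ge2$, and let $V$ be the set of
$v\in S^{n-1}$ for which \eqref{eq:NX} holds in some complete metric $g=g_v$.
If $V=S^{n-1}$, then $f$ is bijective. If $V$ contains all unit vectors
orthogonal to some line, then $f$ is injective.
\end{corollary}

\begin{proof}
For $v\in V$, the field $\nabla^g f_v/|\nabla^g f_v|_g^2$ has bounded length in
a complete metric. Its flow $\psi_s$ thus exists for all time, and
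$f_v(\psi_s(q))=f_v(q)+s$. For each $t\in\R$, the map
$q\mapsto\psi_{t-f_v(q)}(q)$ retracts $\Rn$ onto $f_v^{-1}(t)$, which is
therefore non-empty and acyclic. Now apply Theorems~\ref{thm:main}
and~\ref{thm:inj}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aumann} G. Aumann, \emph{On a topological characterization of compact
convex point sets}, Ann. of Math. \textbf{37} (1936), 443--447.

\bibitem{Balreira} E. C. Balreira, \emph{Foliations and global inversion},
Comment. Math. Helv. \textbf{85} (2010), 73--93; arXiv:0808.0117.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{KZ} D. Kalaj and D. Zhong, \emph{Local and global invertibility of
pluriharmonic mappings}, arXiv:2608.11948.

\bibitem{Kosinski} A. Kosi\'nski, \emph{A theorem on families of acyclic sets
and its applications}, Pacific J. Math. \textbf{12} (1962), 317--325.

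\bibitem{Lee} J. M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed.,
Springer, 2013.

\bibitem{MS} L. Montejano and E. Shchepin, \emph{Topological tomography in
convexity}, Bull. London Math. Soc. \textbf{34} (2002), 353--358.

\bibitem{NX} S. Nollet and F. Xavier, \emph{Global inversion via the
Palais--Smale condition}, Discrete Contin. Dyn. Syst. \textbf{8} (2002),
17--28.

\bibitem{Plastock} R. Plastock, \emph{Homeomorphisms between Banach spaces},
Trans. Amer. Math. Soc. \textbf{200} (1974), 169--183.

\bibitem{Xavier} F. Xavier, \emph{Conformal geometry, Euler numbers, and global
invertibility in higher dimensions}, arXiv:2002.12884.

\end{thebibliography}

\end{document}
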